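\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\V}{\mathcal V_{\leq 1}}
\newcommand{\sH}{\mathsf H}
\newcommand{\sS}{\mathsf S}
\newcommand{\sP}{\mathsf P}
\newcommand{\sT}{\mathsf T}
\newcommand{\R}{\mathbb R}
\newcommand{\oR}{\overline{\mathbb R}_+}
\newcommand{\ua}{{\uparrow}}
\newcommand{\dua}{{\Uparrow}}
\newcommand{\ov}{\overline}
\newcommand{\un}{\underline}
\newcommand{\one}{\mathbf 1}
\newcommand{\lem@}{}
\newcommand{\leqem}{\leq_{\mathrm{EM}}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Fin}{Fin}
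\DeclareMathOperator{\Fork}{Fork}

\title{Mixed powerdomains without coherence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Keimel and Plotkin identified the lower, upper, and convex powerdomains for combined probability and nondeterminism with free algebras over domains, assuming coherence in the convex case. We construct the three free algebras over an arbitrary Kegelspitze, and hence over an arbitrary dcpo, as retracts of ordinary powerdomains. Over a continuous Kegelspitze they consist of convex closed sets, convex compact saturated sets, and convex quasi-lenses. No fullness, coherence, or preservation of the way-below relation is needed, which answers two questions of Keimel and Plotkin. The functional representation and the predicate transformer duality of the convex case then extend to all domains.

Counterexamples mark the limits of these results. Over a countable quasicontinuous lattice, none of the three free algebras can be described by sets of valuations or by real-valued functionals. Over an uncountable algebraic domain, quasi-lenses cannot be replaced by lenses.
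\end{abstract}

\maketitle

\section{Introduction}

A mixed powerdomain is a free algebra, over a dcpo, for probabilistic choice $+_r$, nondeterministic choice $\uplus$, and a constant for divergence. The two choices are linked by the law
\begin{equation}\label{dist}
x+_r(y\uplus z)=(x+_ry)\uplus(x+_rz).
\end{equation}
There is a lower, an upper, and a convex version. Keimel and Plotkin \cite{KP} proved that over a domain these algebras consist of convex sets of subprobability valuations. They also represented them by functionals and derived a duality between state transformers and predicate transformers. In the convex case all three results assume that the domain is coherent.

Their proofs pass through three power constructions on a Kegelspitze $K$, that is, on a domain-theoretic abstract convex set with a least element. The lower construction is shown to be free when $K$ is \emph{full}. For the upper one, $K$ must also be continuous, with a way-below relation preserved by convex combinations. For the convex one it must be coherent as well \cite[Theorems 3.4, 3.9, 3.14]{KP}. After each of the last two theorems the authors ask whether the preservation hypothesis is necessary. They also leave open the description of the free algebras over general dcpos \cite[Section 3.4]{KP}.

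We show that over \emph{every} Kegelspitze $K$, each free algebra is the image of a convex hull operator on the corresponding ordinary powerdomain of $K$. If $K$ is continuous, this image is the expected collection of convex sets, with no further hypothesis. In the convex case its elements are quasi-lenses, which are the familiar lenses when $K$ is coherent or countably based. As a result, freeness, functional representation, and predicate transformer duality hold over all domains.

One would like the same description by valuations and functionals over all dcpos. We show that this is false, in all three cases, already for a countable quasicontinuous complete lattice.

The method rests on two observations. First, the convex hull of $n$ points is the image of a simplex, so the hull operator can be defined, and its laws checked, in finite dimensions. Second, after shrinking by any factor $t<1$, a simplex and a sufficiently fine grid in it lie below one another in the Egli--Milner order. This takes the place of the hypothesis on the way-below relation.

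Convex powerdomains for mixed choice go back to Mislove \cite{Mis} and to Tix, Keimel, and Plotkin \cite{TKP}, who also assume coherence. Goubault-Larrecq \cite{GL07,GL17} proved functional representation theorems for large classes of topological spaces. In the convex case his functionals are called \emph{forks}, and his theorems require addition of lower semicontinuous functions to be almost open. This hypothesis is retained in his treatment of quasi-lenses \cite{GL24}, and for domains it amounts to coherence. We use his results for the lower and upper cases. We do not address the representation theorems for abstract Kegelspitzen \cite[Theorems 4.2, 4.6, 4.9]{KP}.

Section~\ref{sec:prelim} collects what we need about Kegelspitzen and ordinary powerdomains. In Section~\ref{sec:power} we construct the power Kegelspitzen. Their universal property is Theorem~\ref{thm:free}, their concrete form is Theorem~\ref{thm:concrete}, and the mixed powerdomains are given by Corollary~\ref{cor:mixed}. The functional representation is Theorem~\ref{thm:fork} in Section~\ref{sec:func}, and the predicate transformer duality is Corollary~\ref{cor:pt} in Section~\ref{sec:pt}. Appendix~\ref{app:tree} shows that continuity cannot be weakened to quasicontinuity, and Appendix~\ref{app:lens} that lenses do not suffice.

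\medskip\noindent\textbf{Terminology.}
We follow \cite{AJ,GHK}. A \emph{domain} is a continuous dcpo. Topological terms applied to a dcpo refer to its Scott topology, with one exception: a subset of a dcpo is \emph{dense} if no proper sub-dcpo contains it. An equation or inequation between Scott-continuous maps holds everywhere once it holds on a dense set, and this can be applied to one variable at a time. We call this arguing \emph{by density}. We write $\ov A$ for the closure of $A$, $\ua A$ for its upper closure, and $\dua A$ for the set of points way-above some point of $A$. We write $A\leqem B$ if each point of $A$ is below a point of $B$ and each point of $B$ is above a point of $A$. Finally, $\oR=[0,\infty]$.

\section{Kegelspitzen and ordinary powerdomains}\label{sec:prelim}

\subsection{Kegelspitzen}

A \emph{Kegelspitze} is a dcpo $K$ with an element $0$ and Scott-continuous binary operations $+_r$ ($0\le r\le1$) satisfying
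\begin{gather*}
x+_1y=x,\qquad x+_rx=x,\qquad x+_ry=y+_{1-r}x,\\
(x+_py)+_rz=x+_{pr}\bigl(y+_{\frac{r-pr}{1-pr}}z\bigr)\qquad(p,r<1),
\end{gather*}
and such that $rx=x+_r0$ is Scott-continuous in $r$. It follows that $0$ is least and that $x=\sup_{t<1}tx$. A map is \emph{linear} if it preserves $0$ and each $+_r$. The \emph{morphisms} are the Scott-continuous linear maps.

Put
\[S_n=\{p\in\R_+^n\mid \textstyle\sum_ip_i\le1\},\qquad \Delta_n=\{p\in\R_+^n\mid\sum_ip_i=1\}.\]
With the coordinatewise order, $S_n$ is a continuous Kegelspitze, and its Euclidean compact subsets are Scott-compact. Each $x\in K^n$ determines a morphism
\[\beta_x\colon S_n\to K,\qquad \beta_x(p)=\textstyle\sum_ip_ix_i,\]
and $\beta_x(p)$ is Scott-continuous in $(x,p)$; see \cite[Section 2.3]{KP} and \cite{Jones}. The convex hull of $\{x_1,\dots,x_n\}$ is $\beta_x(\Delta_n)$. The closure and the upper closure of a convex set are convex.

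We need two separation lemmas. The first uses Roth's Sandwich Theorem (\cite{Roth}; see \cite[Section 8]{Keimel}): if $q$ is a superlinear and $p$ a sublinear $\oR$-valued map on an ordered cone, and $a\le b$ implies $q(a)\le p(b)$, then there is a monotone linear $f$ with $q\le f\le p$.

\begin{lem}\label{lem:points}
If $z\not\le y$ in a Kegelspitze $K$, there is a monotone linear map $f\colon K\to\oR$ with $f(y)\le1<f(z)$.
\end{lem}

\begin{proof}
By \cite[Lemmas 2.16 and 2.27, Proposition 2.21]{KP}, $K$ has a linear order embedding in an ordered cone whose elements are multiples of elements of $K$. In particular $0$ is least in this cone. Choose $0<t<1$ with $tz\not\le y$, and define on the cone
\[q(w)=\sup\{s\ge0\mid stz\le w\},\qquad p(w)=\inf\{s>0\mid w\le sy\}.\]
If $stz\le a\le b\le s'y$ with $s\ge s'>0$, then $tz\le y$, which is false. So $a\le b$ implies $q(a)\le p(b)$. Clearly $q$ is superlinear and $p$ is sublinear. The Sandwich Theorem gives $f$ with $f(z)\ge1/t$ and $f(y)\le1$.
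\end{proof}

The map $f$ need not be Scott-continuous. Carath\'eodory's theorem lets us do without that.

\begin{lem}\label{lem:nbhd}
Let $Q$ be a nonempty compact convex saturated subset of a continuous Kegelspitze $K$, and let $y\notin Q$. Then there is a finite $F\subseteq K$ with $Q\subseteq\dua F$ and $y\notin\ua\conv F$.
\end{lem}

\begin{proof}
Every point of $Q$ is way-above some $z\not\le y$. By compactness, $Q$ lies in an open set $W=\dua\{z_1,\dots,z_n\}$ with all $z_j\not\le y$. Take monotone linear maps $f_j$ with $f_j(y)\le1<f_j(z_j)$.

The map $(x,p)\mapsto\beta_x(p)$ on $K^{n+1}\times S_{n+1}$ is continuous for the product topology, since the factors are domains. It sends the compact set $Q^{n+1}\times\Delta_{n+1}$ into $Q\subseteq W$. By the tube lemma there is an open $U\supseteq Q$ such that every convex combination of at most $n+1$ points of $U$ lies in $W$. Choose a finite $F\subseteq U$ with $Q\subseteq\dua F$.

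Suppose that $w=\sum_ip_iv_i\le y$ is a convex combination with $v_i\in F$ and all $p_i>0$. Then $f_j(w)\le1$ for all $j$, so each vector $(f_1(v_i),\dots,f_n(v_i))$ lies in $\R^n$. By Carath\'eodory's theorem, some convex combination $w'$ of at most $n+1$ of the $v_i$ has $f_j(w')=f_j(w)\le1$ for all $j$. But $w'\in W$, so $w'\ge z_j$ for some $j$, and $f_j(w')>1$. This is a contradiction.
\end{proof}

\subsection{Ordinary powerdomains}

A \emph{semilattice} will mean a dcpo with a Scott-continuous, associative, commutative, idempotent operation $\uplus$. We consider three \emph{flavours}. The lower flavour requires $x\le x\uplus y$, the upper flavour requires $x\uplus y\le x$, and the convex flavour requires nothing more. The free semilattices of these flavours over a dcpo $D$ are written $\sH D$, $\sS D$, and $\sP D$. We write $\sT D$ for any one of them, and $\eta$ for its unit.

Let $\Fin D$ be the set of nonempty finite subsets of $D$, and put $[F]=\biguplus_{x\in F}\eta(x)$ for $F\in\Fin D$. Call a map $g$ from $\Fin D$ to a dcpo \emph{admissible} if
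\begin{itemize}
\item each map $(x_1,\dots,x_n)\mapsto g\{x_1,\dots,x_n\}$ is Scott-continuous, and
\item $g$ preserves inclusions in the lower flavour, and reverses them in the upper flavour.
\end{itemize}
The following is an instance of the theory of dcpo presentations \cite{JMV}.

\begin{lem}\label{lem:ext}
The elements $[F]$ are dense in $\sT D$. Every map from $(\Fin D)^k$ to a dcpo $M$ that is admissible in each argument extends uniquely, along $F\mapsto[F]$, to a Scott-continuous map $(\sT D)^k\to M$.
\end{lem}

\begin{proof}
Admissibility is expressed by inequalities and directed covers. So there is a universal admissible map $j\colon\Fin D\to T$, and its image is dense \cite{JMV}. Composition with $j$ is a bijection from the function space $M^T$ to the dcpo of admissible maps into $M$, and by density it is an order isomorphism. Currying now gives the $k$-ary extension property for $T$.

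In particular, union of finite sets extends to an operation on $T$. By density this makes $T$ a semilattice of the given flavour. If $f\colon D\to L$ is a Scott-continuous map into another such semilattice, then $F\mapsto\biguplus f(F)$ is admissible. By density its extension is the unique semilattice morphism sending $j\{x\}$ to $f(x)$. Hence $T\cong\sT D$.
\end{proof}

One consequence is that $\sT g(X)$ is Scott-continuous in the map $g$: the $X$ for which this holds form a sub-dcpo containing every $[F]$.

A \emph{quasi-lens} is a pair $(Q,C)$, with $Q$ nonempty, compact, and saturated and $C$ closed, such that
\begin{itemize}
\item[(Q1)] $Q\subseteq\ua(Q\cap C)$;
\item[(Q2)] $C\subseteq\ov{U\cap C}$ for every open $U\supseteq Q$.
\end{itemize}
A \emph{lens} is a nonempty intersection of a compact saturated set and a closed set. We recall the standard descriptions of the three powerdomains.

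\begin{thm}\label{thm:known}\hfill
\begin{enumerate}
\item For any dcpo $D$, $\sH D$ consists of the nonempty closed sets, ordered by inclusion.
\item For a domain $D$, $\sS D$ consists of the nonempty compact saturated sets, ordered by reverse inclusion. Directed suprema are intersections, and $Q$ is the directed supremum of the sets $\ua F$ with $F$ finite and $Q\subseteq\dua F$.
\item For a domain $D$, the canonical semilattice morphism $\sP D\to\sS D\times\sH D$ is an order embedding onto the quasi-lenses. If $D$ is coherent or countably based, these are exactly the pairs $(\ua X,\ov X)$ with $X$ a lens.
\end{enumerate}
In {\rm(1)} and {\rm(2)} the operation is union. If $D$ is a domain, so are all three powerdomains.
\end{thm}

See \cite[Section 6.2]{AJ} and \cite[Section IV-8]{GHK}. The first assertion of (3) is Heckmann's theorem on abstract valuations \cite{Heck}, in the form given by Goubault-Larrecq \cite[Fact 5.2]{GL10}.

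For a nonempty compact subset $A$ of a domain, let $[A]$ be $\ov A$, $\ua A$, or $(\ua A,\ov A)$, according to the flavour. This agrees with the earlier notation for finite sets. For Scott-continuous maps $g$ between domains we have
\begin{equation}\label{rules}
[A]\uplus[B]=[A\cup B],\qquad \sT g[A]=[g(A)],\qquad A\leqem B\ \Longrightarrow\ [A]\le[B].
\end{equation}
In the lower flavour these rules hold for arbitrary dcpos.

\section{Power Kegelspitzen}\label{sec:power}

A \emph{Kegelspitze semilattice} is a Kegelspitze that is also a semilattice and satisfies \eqref{dist}. Its flavour is that of the semilattice, and morphisms preserve both structures. The lower and upper flavours give the Kegelspitze join- and meet-semilattices of \cite{KP}. In this section $K$ is an arbitrary Kegelspitze unless we say otherwise.

By Lemma~\ref{lem:ext}, each $+_r$ lifts to a Scott-continuous operation on $\sT K$ with
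\[[F]+_r[G]=[F+_rG],\qquad\text{where } F+_rG=\{x+_ry\mid x\in F,\ y\in G\}.\]
We take $\eta(0)$ as zero. By density, the lifted operations satisfy \eqref{dist} and all the Kegelspitze equations other than $X+_rX=X$, and they are preserved by $\sT g$ for every Kegelspitze morphism $g$. Also $rX$ is Scott-continuous in $r$, because the $X$ with this property form a sub-dcpo containing every $[F]$.

On $\sH K$ the lifted operation is $\ov{X+_rY}$. For continuous $K$ it is $\ua(X+_rY)$ on $\sS K$, and it is componentwise on $\sP K$. Indeed, these formulas are correct on finite sets and are Scott-continuous, the second by well-filteredness and the tube lemma. So for nonempty compact subsets of a continuous $K$,
\begin{equation}\label{rules2}
[A]+_r[B]=[A+_rB].
\end{equation}

\subsection{The convex hull operator}

For $x\in K^n$ put
\[h(x)=\sT\beta_x[\Delta_n]\in\sT K.\]
This makes sense for every $K$, because $[\Delta_n]$ is formed in the powerdomain of the domain $S_n$. It is Scott-continuous in $x$.

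Suppose that $y\in K^m$ and $x_i=y_{\sigma(i)}$ for a function $\sigma\colon\{1,\dots,n\}\to\{1,\dots,m\}$. Then $\beta_x=\beta_y\circ\sigma_*$, where $\sigma_*\colon S_n\to S_m$ adds up coordinates along the fibres of $\sigma$. By \eqref{rules}, $h(x)=\sT\beta_y[\sigma_*\Delta_n]$. Now $\sigma_*\Delta_n\subseteq\Delta_m$, with equality if $\sigma$ is onto. So $h(x)$ depends only on the set $\{x_1,\dots,x_n\}$, and is an admissible function of that set. Lemma~\ref{lem:ext} gives a unique Scott-continuous map
\[c\colon\sT K\to\sT K\qquad\text{with}\qquad c[\{x_1,\dots,x_n\}]=\sT\beta_x[\Delta_n].\]
Clearly $c\circ\eta=\eta$. For a Kegelspitze morphism $g$ we have $g\circ\beta_x=\beta_{g(x)}$, so $c$ commutes with $\sT g$ by density.

\begin{prop}\label{prop:hull}\hfill
\begin{enumerate}
\item In $\sH K$, $cC=\ov{\conv C}$.
\item If $K$ is continuous, then in $\sS K$, $cQ$ is the smallest compact convex saturated set containing $Q$.
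\item If $K$ is continuous, then in $\sP K$, $c(Q,C)=(cQ,cC)$.
\end{enumerate}
In particular, if $K$ is continuous and both $A$ and $\conv A$ are nonempty and compact, then $c[A]=[\conv A]$.
\end{prop}

\begin{proof}
In each of the three cases, \eqref{rules} gives $c[F]=[\conv F]$ for finite $F$. Statement (1) follows since $C$ is the directed supremum of the $[F]$ with $F\subseteq C$. Statement (3) follows by density.

For (2), Theorem~\ref{thm:known} gives
\[cQ=\bigcap\{\ua\conv F\mid F\text{ finite},\ Q\subseteq\dua F\}.\]
This set is convex and contains $Q$. If $Q$ is convex, it equals $Q$ by Lemma~\ref{lem:nbhd}. So if $Q'\in\sS K$ is convex and contains $Q$, then $cQ\subseteq cQ'=Q'$.
\end{proof}

\begin{lem}\label{lem:ids}
For every Kegelspitze $K$ and all $X,Y\in\sT K$:
\begin{align*}
&\text{\rm(a)}\quad ccX=cX, &&\text{\rm(b)}\quad c(cX\uplus cY)=c(X\uplus Y),\\
&\text{\rm(c)}\quad c(X+_rY)=cX+_rcY, &&\text{\rm(d)}\quad cX+_rcX=cX.
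\end{align*}
\end{lem}

\begin{proof}
By density we may take $X=[F]$ and $Y=[G]$ with $F,G$ finite. Let $x\in K^n$ list $F\cup G$. Then $F$ and $G$ are the images under $\beta_x$ of sets of unit vectors, and $\sT\beta_x$ commutes with $c$, $\uplus$, and $+_r$. So we may also take $K=S_n$.

The Euclidean compact subsets of $S_n$ are closed under $\cup$, $+_r$, and $\conv$. By \eqref{rules}, \eqref{rules2}, and Proposition~\ref{prop:hull}, the map $A\mapsto[A]$ turns these operations into $\uplus$, $+_r$, and $c$. The four equations are therefore images of elementary identities for convex hulls in $\R^n$.
\end{proof}

\subsection{Free Kegelspitze semilattices}

Define the \emph{power Kegelspitze}
\[\cT K=\{X\in\sT K\mid cX=X\},\qquad X\uplus_cY=c(X\uplus Y).\]
We write $\cH K$, $\cS K$, and $\cP K$ in the three flavours. By Lemma~\ref{lem:ids}(a), $\cT K$ is a sub-dcpo and a retract of $\sT K$. So the elements $c[F]$ are dense in it.

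\begin{prop}\label{prop:alg}
With the lifted operations $+_r$ and the operation $\uplus_c$, $\cT K$ is a Kegelspitze semilattice of the given flavour, and $\eta\colon K\to\cT K$ is a Kegelspitze morphism.
\end{prop}

\begin{proof}
We refer to the equations of Lemma~\ref{lem:ids}. The set $\cT K$ contains $\eta(K)$, and is closed under $+_r$ by (c). The one missing Kegelspitze law is (d). The operation $\uplus_c$ is Scott-continuous, commutative, and idempotent. It is associative because, by (b), both bracketings equal $c(X\uplus Y\uplus Z)$. The inequality of the flavour is inherited, since $c$ is monotone. Finally, (c) gives
\[X+_r(Y\uplus_cZ)=c\bigl(X+_r(Y\uplus Z)\bigr)=(X+_rY)\uplus_c(X+_rZ).\]
The assertion about $\eta$ is clear.
\end{proof}

The next lemma says that morphisms into Kegelspitze semilattices cannot distinguish an element from its hull.

\begin{lem}\label{lem:absorb}
Let $L$ be a Kegelspitze semilattice of the given flavour, let $f\colon K\to L$ be a Kegelspitze morphism, and let $\hat f\colon\sT K\to L$ be the semilattice morphism extending it. Then $\hat f$ is linear and $\hat f\circ c=\hat f$.
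\end{lem}

\begin{proof}
By \eqref{dist}, $\hat f$ preserves $+_r$ on the elements $[F]$, and so it does everywhere. It clearly preserves zero.

For the second claim it suffices to consider $[F]$ with $F=\{x_1,\dots,x_n\}$. Put $g=f\circ\beta_x$, so that $\hat g=\hat f\circ\sT\beta_x$. We must show that
\[a=\biguplus_if(x_i)\qquad\text{and}\qquad b=\hat g[\Delta_n]\]
are equal.

Write $y\sqsubseteq a$ for $y\uplus a=a$. If $y,y'\sqsubseteq a$, then expanding $a=(y\uplus a)+_r(y'\uplus a)$ by \eqref{dist} shows that $y+_ry'\sqsubseteq a$. Hence $g(p)\sqsubseteq a$ for all $p\in\Delta_n$. The finite grid
\[G_N=\{q\in\Delta_n\mid Nq\in\mathbb Z^n\}\]
contains the unit vectors, so $\hat g[G_N]=a$ for every $N\ge1$.

Fix $0<t<1$ and an integer $N\ge n/(1-t)$. For $p\in\Delta_n$ we have
\[\sum_i\lceil Ntp_i\rceil\le Nt+n\le N,\qquad \sum_i\lfloor Np_i/t\rfloor\ge N/t-n\ge N.\]
By raising the integers in the first sum, and lowering those in the second, until their total is $N$, we obtain $q,q'\in G_N$ with $tp\le q$ and $tq'\le p$. Since also $tq\le q$ for all $q\in G_N$, this proves
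\[t\Delta_n\leqem G_N\qquad\text{and}\qquad tG_N\leqem\Delta_n.\]
Apply $\hat g$, using \eqref{rules} and \eqref{rules2}. We get $tb\le a$ and $ta\le b$. Taking suprema over $t<1$ gives $a=b$.
\end{proof}

\begin{thm}\label{thm:free}
For every Kegelspitze $K$ and in each flavour, $\cT K$ is the free Kegelspitze semilattice over $K$. That is, each Kegelspitze morphism $f$ from $K$ to a Kegelspitze semilattice $L$ of that flavour has the form $f^\dagger\circ\eta$ for exactly one Kegelspitze semilattice morphism $f^\dagger\colon\cT K\to L$. This morphism is the restriction of $\hat f$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:absorb}, the restriction of $\hat f$ is a Kegelspitze morphism, and
\[\hat f(X\uplus_cY)=\hat f(X\uplus Y)=\hat f(X)\uplus\hat f(Y).\]
Conversely, let $g\colon\cT K\to L$ be a Kegelspitze semilattice morphism with $g\circ\eta=f$. By Lemma~\ref{lem:ids}(b), $g\circ c\colon\sT K\to L$ is a semilattice morphism extending $f$. So $g\circ c=\hat f$, and $g$ is the restriction of $\hat f$.
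\end{proof}

\subsection{Lower, upper, and convex power Kegelspitzen}

\begin{thm}\label{thm:concrete}
The free algebras of Theorem~\ref{thm:free} are as follows.
\begin{enumerate}
\item For any Kegelspitze $K$, $\cH K$ consists of the nonempty closed convex sets under inclusion, with operations $\ov{X+_rY}$ and $\ov{\conv(X\cup Y)}$.
\item For continuous $K$, $\cS K$ consists of the nonempty compact convex saturated sets under reverse inclusion, with operations $\ua(X+_rY)$ and $\ua\conv(X\cup Y)$.
\item For continuous $K$, $\cP K$ consists of the \emph{convex quasi-lenses}, that is, the quasi-lenses $(Q,C)$ with $Q$ and $C$ convex. The order and the operations are those of $\cS K\times\cH K$. If $K$ is also coherent or countably based, then $(Q,C)\mapsto Q\cap C$ is a bijection onto the convex lenses.
\end{enumerate}
If $K$ is continuous, so are $\cH K$, $\cS K$, and $\cP K$.
\end{thm}

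\begin{proof}
The carriers and operations are read off from Theorem~\ref{thm:known} and Proposition~\ref{prop:hull}. For the last formula in (2), note that $\conv(X\cup Y)$ is compact, being a continuous image of $X\times Y\times\Delta_2$. For the end of (3), a lens $X$ equals $\ua X\cap\ov X$, so it is convex exactly when $\ua X$ and $\ov X$ are. Finally, a retract of a domain is a domain.
\end{proof}

Where the power Kegelspitzen of \cite{KP} are defined, they are thus the same as ours. So both questions of Keimel and Plotkin have the same answer: convex combinations need not preserve the way-below relation.

There is also a consequence for d-cones. In \cite{TKP} the upper and convex powercones are shown to be free relative to \emph{continuous} d-cone semilattices.

\begin{cor}
The upper powercone of a continuous d-cone is free among all d-cone meet-semilattices. The convex powercone of a continuous coherent d-cone is free among all d-cone semilattices.
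\end{cor}

\begin{proof}
A d-cone is a Kegelspitze. The Kegelspitze morphisms between d-cones are exactly the d-cone morphisms, by \cite[Section 2.2]{KP} and the identity $x+y=2(x+_{1/2}y)$. Regarded as Kegelspitze semilattices, the two powercones are those of Theorem~\ref{thm:concrete}. Now apply Theorem~\ref{thm:free}.
\end{proof}

\subsection{Mixed powerdomains}

Over every dcpo $D$ there is a free Kegelspitze $\mathcal KD$, by the adjoint functor theorem (compare \cite[Section 3.4]{KP}). If $D$ is a domain, $\mathcal KD$ is the continuous Kegelspitze $\V D$ of subprobability valuations, with unit $x\mapsto\delta_x$ \cite{Jones}. Composing universal properties gives the following.

\begin{cor}\label{cor:mixed}
In each flavour, the free Kegelspitze semilattice over a dcpo $D$ is the retract $\cT\mathcal KD$ of $\sT\mathcal KD$. If $D$ is any domain, the free Kegelspitze semilattice of the convex flavour is the domain $\cP\V D$ of convex quasi-lenses of subprobability valuations, with unit $x\mapsto[\{\delta_x\}]$. \qed
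\end{cor}

If $D$ is countably based, so is $\V D$, and the elements of $\cP\V D$ are then convex lenses, whether or not $D$ is coherent. They are ordered by $X\le Y$ iff $\ua X\supseteq\ua Y$ and $\ov X\subseteq\ov Y$.

\begin{rem}[Historical Notes and References]
Keimel and Plotkin suggest viewing power Kegelspitzen as retracts of ordinary powerdomains, without pursuing the idea \cite[Section 3]{KP}. Retractions by convex hulls are used for continuous d-cones in \cite{TKP} and for spaces of valuations in \cite{GL17}. They also underlie the weak distributive laws of Goy and Petri\c san \cite{GP} and of Goubault-Larrecq \cite{GL24,GL25a}. The new points here are that the retraction exists on every Kegelspitze and that it always gives the free algebra. For continuous d-cones, Lemma~\ref{lem:nbhd} follows from the Strict Separation Theorem of \cite{TKP}. Sandwich theorems and an upper power construction for topological barycentric algebras are developed in \cite{GL25b}.
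\end{rem}

\section{Functional representations}\label{sec:func}

Let $D$ be a domain, and let $\cL D$ be the continuous d-cone of Scott-continuous maps $D\to\oR$. We write $\mu(h)$ for $\int h\,d\mu$. This identifies the valuations on $D$ with the Scott-continuous linear functionals on $\cL D$. The Scott topology of $\V D$ has as a subbase the sets
\[\langle h\rangle=\{\mu\mid\mu(h)>1\},\qquad h\in\cL D\text{ bounded}.\]
For these facts see \cite[Section 2.5]{KP}. For $Q\in\cS\V D$ and $C\in\cH\V D$ put
\[\varphi_Q(h)=\inf_{\mu\in Q}\mu(h),\qquad \varphi^C(h)=\sup_{\mu\in C}\mu(h).\]
We start from the known lower and upper representations.

\begin{thm}[{\cite[Corollaries 4.4, 4.7]{KP}, \cite[Theorems 4.11, 4.15]{GL17}}]\label{thm:HS}
Let $D$ be a domain.
\begin{enumerate}
\item The map $C\mapsto\varphi^C$ is an isomorphism from $\cH\V D$ onto the Scott-continuous sublinear functionals $\varphi$ on $\cL D$ with $\varphi(\one)\le1$.
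\item The map $Q\mapsto\varphi_Q$ is an isomorphism from $\cS\V D$ onto the Scott-continuous superlinear functionals $\varphi$ on $\cL D$ with $\varphi(h+\one)\le\varphi(h)+1$ for all $h$.
\end{enumerate}
The functionals carry the pointwise Kegelspitze structure, with $\max$ and $\min$, respectively, as semilattice operation.
\end{thm}

The proof of (2) in \cite{KP} appeals to a property of the cone of valuations that is verified there for coherent $D$. The proof in \cite{GL17} needs no such hypothesis. Since both maps are order isomorphisms, we have, for $\mu\in\V D$,
\begin{equation}\label{member}
\mu\in Q\iff\varphi_Q\le\mu,\qquad\qquad\mu\in C\iff\mu\le\varphi^C.
\end{equation}

A pair $(\varphi^-,\varphi^+)$ of functionals is \emph{medial} if
\begin{equation}\label{medial}
\varphi^-(g+h)\le\varphi^-(g)+\varphi^+(h)\le\varphi^+(g+h)\qquad(g,h\in\cL D).
\end{equation}
Let $\Fork D$ be the set of medial pairs of Scott-continuous functionals with $\varphi^-$ superlinear, $\varphi^+$ sublinear, and $\varphi^+(\one)\le1$. It has the pointwise Kegelspitze structure and the semilattice operation $(\min,\max)$. These pairs are the subnormalised forks of \cite{GL07}. Read as interval-valued functionals, they form the algebra $\cL^{\le1}_{\subseteq,\mathrm{med}}(\cL D,\cP\oR)$ of \cite{KP}.

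We use two further tools. Keimel's Sandwich Theorem \cite[Theorem 8.2]{Keimel}, applied to $\cL D$, says that if $q$ is Scott-continuous and superlinear, $p$ is sublinear, and $q\le p$, then there is a Scott-continuous linear functional between them. The other tool is separation in $\R^n$, in the following form.
\begin{itemize}
\item[(S)] If a nonempty convex set $Z\subseteq\R^n$ misses the orthant $]b,\infty[^n$, there is an $a\in\Delta_n$ with $\sum_ia_iz_i\le b$ for all $z\in Z$. If it misses $]-\infty,b[^n$, there is an $a\in\Delta_n$ with $\sum_ia_iz_i\ge b$ for all $z\in Z$.
\end{itemize}

\begin{prop}\label{prop:medial}
Let $D$ be a domain, $Q\in\cS\V D$, and $C\in\cH\V D$. Then $(Q,C)$ is a quasi-lens if and only if $(\varphi_Q,\varphi^C)$ is medial.
\end{prop}

\begin{proof}
If $(Q,C)=c[F]$ with $F$ finite, the two functionals are the minimum and the maximum over $F$, and \eqref{medial} is immediate. By density, \eqref{medial} holds throughout $\cP\V D$.

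Conversely, assume that the pair is medial. For (Q1), let $\nu\in Q$ and put
\[p(h)=\inf\{\nu(f)+\varphi^C(g)\mid f,g\in\cL D,\ h\le f+g\}.\]
This functional is sublinear, and lies below both $\nu$ and $\varphi^C$. If $h\le f+g$, then
\[\varphi_Q(h)\le\varphi_Q(f+g)\le\varphi_Q(f)+\varphi^C(g)\le\nu(f)+\varphi^C(g).\]
So $\varphi_Q\le p$, and the Sandwich Theorem gives a valuation $\mu$ with $\varphi_Q\le\mu\le p$. Then $\mu\le\nu$, so $\mu\in\V D$, and $\mu\in Q\cap C$ by \eqref{member}.

For (Q2), let $U\supseteq Q$ be open. We first find finitely many bounded $g_j\in\cL D$, possibly none, with
\begin{equation}\label{half}
\varphi_Q(g_j)>1\ \text{ for all }j,\qquad\bigcap_j\langle g_j\rangle\subseteq U.
\end{equation}
By compactness, a finite union of finite intersections of subbasic sets lies between $Q$ and $U$. By distributivity we can write it as a finite intersection of sets $W_j$, each a finite union of subbasic sets. Consider one of them, $W_j=\langle f_1\rangle\cup\dots\cup\langle f_k\rangle$. The lower semicontinuous function $\mu\mapsto\max_l\mu(f_l)$ attains a minimum $b>1$ on $Q$. So the convex set $\{(\mu(f_l))_l\mid\mu\in Q\}$ misses $]-\infty,b[^k$. By (S), some convex combination $g_j$ of the $f_l$ has $\varphi_Q(g_j)\ge b$. Clearly $\langle g_j\rangle\subseteq W_j$. This proves \eqref{half}.

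Now let $\nu\in C$, and let $\bigcap_i\langle h_i\rangle$ be a basic neighbourhood of $\nu$. It suffices to show that $C$ meets $\bigcap_j\langle g_j\rangle\cap\bigcap_i\langle h_i\rangle$. Suppose it does not. Apply (S) to the convex set of vectors $((\mu(g_j))_j,(\mu(h_i))_i)$ with $\mu\in C$. We obtain nonnegative coefficients $a_j,a_i'$ of total $1$ such that
\[\varphi^C(g+h)\le1,\qquad\text{where } g=\sum_ja_jg_j,\quad h=\sum_ia_i'h_i.\]
On the other hand, mediality and the superlinearity of $\varphi_Q$ give
\[\varphi^C(g+h)\ge\varphi_Q(g)+\varphi^C(h)\ge\sum_ja_j\varphi_Q(g_j)+\sum_ia_i'\nu(h_i)>1.\]
This contradiction proves (Q2).
\end{proof}

\begin{thm}\label{thm:fork}
For every domain $D$, the map
\[\Lambda\colon\cP\V D\to\Fork D,\qquad\Lambda(Q,C)=(\varphi_Q,\varphi^C),\]
is an isomorphism of Kegelspitze semilattices. In particular, $\Fork D$ is the free Kegelspitze semilattice over $D$.
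\end{thm}

\begin{proof}
If $(\varphi^-,\varphi^+)\in\Fork D$, then
\[\varphi^-(h+\one)\le\varphi^-(h)+\varphi^+(\one)\le\varphi^-(h)+1.\]
So $\Fork D$ consists exactly of the medial pairs in the product of the two algebras of functionals in Theorem~\ref{thm:HS}. By Proposition~\ref{prop:medial} and Theorem~\ref{thm:concrete}(3), the product of the two isomorphisms of that theorem restricts to $\Lambda$. The last assertion follows from Corollary~\ref{cor:mixed}.
\end{proof}

\begin{rem}[Historical Notes and References]
For coherent $D$, Theorem~\ref{thm:fork} is \cite[Corollary 4.10]{KP}; see also \cite{GL17}. The sandwich argument for (Q1) is in the style of those papers, and the reduction \eqref{half} to half-spaces is used in \cite[Section 4]{GL24}. Coherence is avoided because (Q2) asks only for points of $C$ satisfying finitely many strict inequalities. Appendix~\ref{app:lens} shows that there may be no limiting point satisfying all of them.
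\end{rem}

\section{Predicate transformers}\label{sec:pt}

Let $\cP\oR$ be the d-cone of closed intervals $a=[\un a,\ov a]$ in $\oR$, with order and cone operations defined on endpoints. A \emph{predicate} on a dcpo is a Scott-continuous map into $\cP\oR$. As in \cite[Section 5.3]{KP}, a Scott-continuous map $p\colon(\cP\oR)^D\to(\cP\oR)^E$ is \emph{healthy} if it is homogeneous, preserves pointwise inclusion of intervals, and satisfies
\begin{gather*}
p(f+g)\subseteq p(f)+p(g),\qquad\sup\ov{p(f)}\le\sup\ov f,\\
\un{p(f+g)}\le\un{p(f)}+\ov{p(g)}\le\ov{p(f+g)}.
\end{gather*}

\begin{cor}\label{cor:pt}
Let $E$ be a dcpo and $D$ a domain. For a Scott-continuous $s\colon E\to\cP\V D$, with $s(x)=(Q_x,C_x)$, put
\[\mathrm{PT}(s)(g)(x)=\Bigl[\,\inf_{\mu\in Q_x}\int\un g\,d\mu,\ \sup_{\mu\in C_x}\int\ov g\,d\mu\,\Bigr].\]
Then $\mathrm{PT}$ is an isomorphism of Kegelspitze semilattices from $(\cP\V D)^E$ onto the healthy predicate transformers $(\cP\oR)^D\to(\cP\oR)^E$.
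\end{cor}

\begin{proof}
Given $t\colon E\to\Fork D$, with $t(x)=(\varphi_x^-,\varphi_x^+)$, define a predicate transformer by $p(g)(x)=[\varphi^-_x(\un g),\varphi^+_x(\ov g)]$. It is shown in \cite[Section 5.3]{KP}, for arbitrary dcpos, that this is an isomorphism from $(\Fork D)^E$ onto the healthy predicate transformers. Compose it with the isomorphism of Theorem~\ref{thm:fork}.
\end{proof}

The passage from $\oR$ to the unit interval in \cite[Section 6.3]{KP} is also valid for arbitrary dcpos. So the unit interval versions \cite[Corollaries 6.9, 6.10]{KP} hold for all domains too, with convex quasi-lenses in place of convex lenses.

\appendix

\section{Counterexamples beyond domains}\label{app:tree}

Let $B$ be the set of finite binary words under the prefix order, with a top element $\top$ adjoined. This is a countable complete lattice. A directed subset with no greatest element is cofinal in the set of prefixes $\alpha|n$ of an infinite word $\alpha$, and has supremum $\top$. By K\"onig's lemma, the nonempty open sets are the cofinite upper sets. Each of them is the upper closure of a finite set, and every subset of $B$ is compact. So $B$ is quasicontinuous and coherent.

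Let $F_n$ be the set of words of length $n$. Let $\Omega=\{0,1\}^{\mathbb N}$ be the Cantor group, with Haar measure $\lambda$, and let $N_s\subseteq\Omega$ be the set of infinite words with prefix $s$.

\begin{thm}\label{thm:tree}
Let $M$ be the free Kegelspitze over $B$, or the free Kegelspitze semilattice of any flavour over $B$, with unit $\eta$.
\begin{enumerate}
\item No Kegelspitze morphism $\V B\to M$ sends $\delta_x$ to $\eta(x)$ for all $x$.
\item The Kegelspitze morphisms $M\to\oR$ do not separate the points of $M$.
\end{enumerate}
\end{thm}

\begin{proof}
The elements $u_n=\sum_{s\in F_n}2^{-n}\eta(s)$ of $M$ form an increasing sequence. Let $u$ be its supremum. The corresponding valuations $\nu_n=\sum_{s\in F_n}2^{-n}\delta_s$ have supremum $\delta_\top$, since each nonempty open set contains $F_n$ for large $n$. So a morphism as in (1) would force $u=\eta(\top)$. Also, any morphism $\psi\colon M\to\oR$ satisfies
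\[\psi(u)=\sup_n\nu_n(\psi\circ\eta)=\psi(\eta(\top)).\]
Both claims therefore follow once we show that $u\ne\eta(\top)$.

Consider the Dedekind completion of the vector lattice $C(\Omega)$ of continuous real functions. It is a Dedekind complete vector lattice, and the embedding of $C(\Omega)$ preserves all existing suprema \cite[Section 32]{LZ}. Let $L$ be its order interval $[0,\one]$. In a vector lattice, translations, positive multiples, and binary joins and meets preserve existing suprema, and addition distributes over $\vee$ and $\wedge$. Moreover $r\mapsto rx$ is Scott-continuous for $x\in L$, by the Archimedean property. So $L$ is a Kegelspitze, and it is a Kegelspitze semilattice of the lower flavour under $\vee$ and of the upper flavour under $\wedge$. Either structure is also of the convex flavour.

Choose an open set $O\subseteq\Omega$ with $\lambda(O)\le1/2$ that is dense in the usual topological sense. For a word $s$ put
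\[O_s=\{\omega\in\Omega\mid N_s+\omega\subseteq O\}.\]
Membership in $O_s$ depends on only finitely many digits of $\omega$, so $O_s$ is clopen. Define $f\colon B\to L$ by $f(s)=\chi_{O_s}$ and $f(\top)=\one$. This map is monotone. For each infinite word $\alpha$, the set $\bigcup_nO_{\alpha|n}=O+\alpha$ is topologically dense. So $\sup_nf(\alpha|n)=\one$ in $C(\Omega)$, and hence in $L$. Thus $f$ is Scott-continuous, and it extends to a morphism $f^\dagger\colon M\to L$.

For fixed $\omega$, the sets $N_s+\omega$ with $s\in F_n$ partition $\Omega$ into pieces of measure $2^{-n}$. Therefore
\[f^\dagger(u_n)(\omega)=2^{-n}\,\bigl|\{s\in F_n\mid N_s+\omega\subseteq O\}\bigr|\le\lambda(O)\le\tfrac12.\]
So $f^\dagger(u)\le\frac12\one$, whereas $f^\dagger(\eta(\top))=\one$.
\end{proof}

Each of the usual algebras of sets of valuations receives a morphism from $\V B$ as in (1), which sends a valuation to the set it generates. So none of them is free over $B$. By (2), no algebra of real-valued or interval-valued functionals, with the pointwise structure, is free over $B$ either.

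The proof uses only the valuations $\nu_n$ and their supremum $\delta_\top$. It therefore also shows that the minimal valuations of \cite{JLMZ}, the least sub-dcpo containing the simple valuations, do not in general form the free Kegelspitze.

The same lattice shows that Theorem~\ref{thm:concrete} needs continuity.

\begin{prop}
There is a countable quasicontinuous Kegelspitze over which neither the compact convex saturated sets nor the convex quasi-lenses, with the order and operations of Theorem~\ref{thm:concrete}, form the free algebra.
\end{prop}

\begin{proof}
Any complete lattice is a Kegelspitze with $x+_ry=x\vee y$ for $0<r<1$. Give this structure to $B$ and to the complete Boolean algebra $L'$ of regular open subsets of $\Omega$. With $\uplus=\wedge$, the latter is a Kegelspitze semilattice of the upper flavour. Put $g(s)=\Omega\setminus N_s$ and $g(\top)=\Omega$. Then $g\colon B\to L'$ preserves finite joins. It preserves directed suprema because $\Omega\setminus\{\alpha\}$ is topologically dense for each $\alpha$. So $g$ is a Kegelspitze morphism.

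In the two set models, for $n\ge1$, the element $\biguplus_{s\in F_n}\eta(s)$ is $\ua F_n$ and $(\ua F_n,B)$, respectively. In both models these elements increase to $\eta(\top)$. But $\bigwedge_{s\in F_n}g(s)=\emptyset$ for every $n$, while $g(\top)=\Omega$. So $g$ extends to neither model.
\end{proof}

\begin{rem}[Historical Notes and References]
The use of a topologically dense open set of small measure is classical. It is the reason why the completion of $C(\Omega)$ has no nonzero order-continuous functionals; compare Dixmier \cite{Dix}. For the related problem of describing the ordinary upper powerdomain of a quasicontinuous dcpo, see \cite{HK,CKL}.
\end{rem}

\section{Lenses do not suffice}\label{app:lens}

We show that \cite[Corollary 4.10]{KP} becomes false if coherence is simply deleted from its statement. The construction adapts the classical empty inverse limit of sets of injections \cite{Wat}.

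\begin{thm}
There are an algebraic domain $A$ and an element $(\varphi^-,\varphi^+)$ of $\Fork A$ such that no nonempty set $X\subseteq\V A$ satisfies both $\varphi^-=\inf_{\mu\in X}\mu$ and $\varphi^+=\sup_{\mu\in X}\mu$. In particular, some element of the free algebra $\cP\V A$ does not come from a lens.
\end{thm}

\begin{proof}
Fix an uncountable set $I$. Let $A$ be the disjoint union of the set of subsets of $I$ and the set of partial injections from $I$ to $\mathbb N$. Order the subsets by inclusion and the injections by extension. Put a subset $J$ below an injection $s$ when $J$ is contained in the domain of $s$. No injection is below a subset.

A directed set either consists of subsets, or has a cofinal part consisting of injections. Its supremum is the union of the subsets in the first case, and of the injections in the second. So $A$ is an algebraic domain, whose compact elements are the finite subsets and the finite injections. Any finite subset of $I$ and any compact element of $A$ have a common upper bound.

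Put $\varphi^-(h)=h(I)$ and $\varphi^+(h)=\sup_{x\in A}h(x)$. These functionals are Scott-continuous, the first is linear, the second is sublinear, and $\varphi^+(\one)=1$. The first inequality of \eqref{medial} is clear. For the second, $\varphi^-(g)+\varphi^+(h)$ is the supremum of the numbers $g(J)+h(x)$ with $J\subseteq I$ finite and $x$ compact. Each of these is at most $(g+h)(y)$, for a common upper bound $y$ of $J$ and $x$. So the pair belongs to $\Fork A$.

Let $U$ be the open set of all injections. We claim that $\mu(U)=0$ for every $\mu\in\V A$ with $\mu\ge\varphi^-$. For $i\in I$, the open set $U_i$ of elements above $\{i\}$ contains $I$, so $\mu(U_i)=1$. By modularity, $\mu(U\cap U_i)=\mu(U)$. The set $U\cap U_i$ is the union of the countably many open sets
\[U_{i,n}=\{s\in U\mid s(i)=n\}.\]
If $\mu(U)>0$, then for each $i$ there are $n$ and $k$ with $\mu(U_{i,n})>1/k$. As $I$ is uncountable, a single pair $(n,k)$ serves for infinitely many $i$. For fixed $n$ the sets $U_{i,n}$ are pairwise disjoint, by injectivity. This contradicts $\mu(A)\le1$, and proves the claim.

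Hence, if $\varphi^-=\inf_{\mu\in X}\mu$, then $\sup_{\mu\in X}\mu(U)=0$, whereas $\varphi^+(\chi_U)=1$. The last assertion follows from Theorem~\ref{thm:fork}, since $\Lambda(\ua X,\ov X)=(\inf_{\mu\in X}\mu,\sup_{\mu\in X}\mu)$ for a convex lens $X$.
\end{proof}

\end{document}
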